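# Lifetime of a shearless torus in a randomly inhomogeneous waveguide: ray instability and eigenfunctions of the finite-range evolution operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sound propagation in an oceanic waveguide with a random inhomogeneity of small amplitude $\varepsilon$ is studied. Makarov, Kon'kov, Uleysky and Petrov found numerically that propagation near a shearless torus stays regular over long distances. We determine this distance. It is of order $\varepsilon^{-1}$, against $\varepsilon^{-2/3}$ for an ordinary torus, and the exponent is sharp both for ray stability and for mode coherence. At larger ranges $\tau\ll\varepsilon^{-2}$, the logarithm of ray divergence grows as $\tau^{4/3}$, with a random coefficient whose law is found explicitly. We also construct eigenfunctions of the finite-range evolution operator for ranges up to $\varepsilon^{-1+\eta}$, with any $\eta>0$, and obtain limit laws for their width and number of principal components. The underwater sound channel in the Sea of Japan serves as an illustration.

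## I. Introduction

An underwater sound channel guides sound over very long distances. Along the way, weak scattering by internal waves accumulates and makes rays chaotic [1]. Two tools describe this process for a single realization of the medium. The one-step Poincaré map [2] transports rays along a segment of length $\tau$, and the finite-range evolution operator (FREO) [1] does the same for wavefields.

Makarov, Kon'kov, Uleysky and Petrov [3] applied both tools to the Sea of Japan. Their computations showed that near-axial propagation remains stable for hundreds of kilometers, and they attributed this to a shearless torus. FREO eigenfunctions were their best indicator of stability, but had no analytical description. Related work on the propagator has used random-matrix modeling [4].

The robustness of shearless tori under quasiperiodic perturbations is known [5], as is the control of ray stability by the shear $d\omega/dI$ [6]. Under weak noise, the Lyapunov exponent is proportional to $|\varepsilon\,d\omega/dI|^{2/3}$ [7–9]. Recent rigorous forms of this law concern stationary averages over all tori [10], and a quantum version is discussed in [11]. On a shearless torus the law gives zero, so it does not tell how long stability lasts there. The closest earlier result for such a torus is the theory of zero-dispersion spectral peaks [12]. It contains the scale $\varepsilon^{-1}$ for the phase memory of a classical oscillator, but does not concern trajectory divergence or propagator eigenfunctions.

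In the present paper we prove three limit theorems, for ray divergence, mode coherence and FREO eigenfunctions. Sections II and III introduce the equations and the model. Section IV treats rays, and Section V treats the FREO. Section VI returns to the Sea of Japan, and the Conclusion states the limits of the results.

## II. General equations

Let $k_0$ be the reference wavenumber and $h=1/k_0$. The parabolic equation reads

$$ih\,\partial_r\Phi=H(r)\Phi,\qquad H(r)=H_0+\varepsilon b(r)Y(z),\qquad H_0=-\tfrac{h^2}{2}\partial_z^2+U(z).\tag{1}$$

Normal modes obey $H_0\phi_m=E_m\phi_m$. As in [3], only the $M\asymp1/h$ trapped modes are retained. The FREO $G(\tau)$ is the unitary propagator of this finite system from $r=0$ to $r=\tau$.

In action–angle variables, rays satisfy

$$\frac{dI}{dr}=-\varepsilon b\,\partial_\theta Y,\qquad \frac{d\theta}{dr}=\omega(I)+\varepsilon b\,\partial_IY,\qquad Y=\sum_lY_l(I)e^{il\theta}.\tag{2}$$

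An overbar denotes the average over $\theta$, $\mathbb E$ the ensemble average, and $\Rightarrow$ convergence in law. Limits refer to $\varepsilon\to0$ unless stated otherwise.

## III. Model of a waveguide

### A. Sound-speed profile and perturbation

The functions $U$ and $Y$ are smooth. Fix a torus $I=I_*$ with energy $E_*$. For $E$ near $E_*$, the set $\{U\le E\}$ is assumed to be one interval inside the water column, with simple turning points. Let

$$\omega(I)=\omega_*+a(I-I_*)^n+O(|I-I_*|^{n+1}),\qquad a\ne0 .\tag{3}$$

An ordinary torus has $n=1$, and a generic shearless torus has $n=2$. Below, $\pm$ is the sign of $a$.

Following [3], $b$ is the stationary Ornstein–Uhlenbeck process with covariance $e^{-\kappa|r|}$. Its generator is $\mathcal Q=\kappa(\partial_b^2-b\partial_b)$. We assume that $Y$ is not constant on the torus and put

$$s_l=\frac{2\kappa}{\kappa^2+l^2\omega_*^2},\qquad \sigma_j^2=\sum_l l^{2j}|Y_l(I_*)|^2s_l,\qquad \rho=\frac{\sigma_2}{\sigma_1}.$$

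The scales of range and action are

$$R=\left[\,|a|(\varepsilon\sigma_1)^n\right]^{-2/(n+2)},\qquad \delta=\varepsilon\sigma_1\sqrt R,\tag{4}$$

so that $|a|\delta^nR=1$. We write $J=(I-I_*)/\delta$ and $t=\tau/R$.

### B. Averaging

Consider a system with slow variables $x$,

$$\frac{d\theta}{dr}=\omega(x)+\varepsilon bf_2(x,\theta),\qquad \frac{dx}{dr}=\frac{f_0(x)}{L}+\frac{b\,f_1(x,\theta)}{\sqrt L}.\tag{5}$$

Its coefficients may depend on $\varepsilon$. They converge locally with all derivatives, and $\omega\to\omega_*$.

**Lemma.** *Let $L\to\infty$ and $\varepsilon^2L\to0$. Let $x(0)$ converge, $b(0)$ be bounded in probability, and $\theta(0)$ be arbitrary. Then the process $x(Ls)$ converges in law to the diffusion with generator*

$$\mathcal AF=f_0\cdot\nabla F+\overline{f_1\cdot\nabla(\kappa-\omega_*\partial_\theta)^{-1}f_1\cdot\nabla F},$$

*provided that this diffusion does not explode.*

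*Proof.* For a test function $F(x)$, set $F_1=(\kappa-\omega\partial_\theta)^{-1}f_1\cdot\nabla F$, $q=f_1\cdot\nabla F_1$, and

$$\tilde F=F+\frac{bF_1}{\sqrt L}+\frac1L\left[(b^2-1)(2\kappa-\omega\partial_\theta)^{-1}q-(\omega\partial_\theta)^{-1}(q-\bar q)\right].\tag{6}$$

In the time $s$, the full generator is

$$L(\mathcal Q+\omega\partial_\theta)+\sqrt L\,b\,f_1\cdot\nabla+f_0\cdot\nabla+\varepsilon Lbf_2\partial_\theta .$$

Since $\mathcal Qb=-\kappa b$ and $\mathcal Q(b^2-1)=-2\kappa(b^2-1)$, it maps $\tilde F$ to

$$f_0\cdot\nabla F+\bar q+O(L^{-1/2}+\varepsilon\sqrt L)(1+|b|^3).\tag{7}$$

Also, $\max_{s\le K}|b(Ls)|=O(\sqrt{\ln L})$ in probability, so $\tilde F-F\to0$ uniformly along paths. The perturbed test function theorem [13] gives the assertion. ∎

Suppose now that the coefficients and $\nabla F$ are globally bounded with their derivatives, and that $\omega$ stays away from zero. The martingale part of $\tilde F$ then has quadratic variation rate $2\kappa L(\partial_b\tilde F)^2\le C(1+b^2)$. With (7), this gives, for any fixed initial state,

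$$\mathbb E\,|F(x(KL))-F(x(0))|^2\le C_K\left(1+b(0)^6\right).\tag{8}$$

## IV. One-step Poincaré map

Let $\Lambda(\tau)$ be the logarithm of the norm of the Jacobian matrix of the map in the variables $(\theta,J)$. The initial point is nonrandom, and $B,B'$ are independent Wiener processes.

**Theorem 1.** *(a) If $J(0)$ converges, then $J$ and any tangent vector $(u,v)$ converge in law, as processes in $t$, to the solution of*

$$dJ=dB,\qquad du=\pm nJ^{n-1}v\,dt,\qquad dv=\rho\,u\,dB'.\tag{9}$$

*In particular, $\Lambda\to0$ in probability when $\tau/R\to0$.*

*(b) If $t\to\infty$, $\varepsilon^2\tau\to0$ and $J(0)/\sqrt t\to y$, then*

$$\frac{\Lambda}{t^{(n+2)/3}}\Rightarrow\gamma_0(n\rho)^{2/3}\int_0^1|y+B(s)|^{2(n-1)/3}ds,\qquad \gamma_0=\frac{\pi}{2^{1/3}3^{1/6}\Gamma(1/3)^2}.\tag{10}$$

*Proof.* For (a), apply the Lemma to $x=(J,u,v)$ with $L=R$. The limiting coefficients are

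$$f_0=(0,\pm nJ^{n-1}v,0),\qquad f_1=-\sigma_1^{-1}(\partial_\theta Y,\,0,\,u\,\partial_\theta^2Y).$$

They give variance rates $1$ for $J$ and $\rho^2u^2$ for $v$. The cross term is proportional to $\sum l^3|Y_l|^2s_l=0$. This is (9).

For (b), put $\Delta=\delta\sqrt t\to0$ and $X=(I-I_*)/\Delta$. The Lemma with $L=\tau$ shows that $X(s\tau)\Rightarrow y+B(s)$. We may therefore replace $X$ in all coefficients by a smooth bounded function that equals $X$ on $[-A,A]$ and is constant for large $|X|$ on each side. The probability that this changes the solution is arbitrarily small for large $A$.

Introduce the typical shear and the associated Lyapunov length,

$$\omega_1=n|a|\Delta^{n-1},\qquad \ell=(\varepsilon\sigma_2\omega_1)^{-2/3},\qquad T=\tau/\ell=(n\rho)^{2/3}t^{(n+2)/3}.$$

Use the rescaling of [7], in which $u$ is the variation of $\theta$ and $v$ is $\omega_1\ell$ times the variation of $I$. This changes $\Lambda$ by $O(\ln t)=o(T)$. The variational equations become

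$$\begin{aligned}
\frac{du}{dr}&=\frac{\omega'(I)}{\omega_1\ell}v+\frac{b}{\sqrt\ell}\left[\varepsilon\sqrt\ell\,u\,\partial_I\partial_\theta Y+\sigma_2\varepsilon^2\ell\,v\,\partial_I^2Y\right],\\
\frac{dv}{dr}&=-\frac{b}{\sqrt\ell}\left[\sigma_2^{-1}u\,\partial_\theta^2Y+\varepsilon\sqrt\ell\,v\,\partial_I\partial_\theta Y\right].
\end{aligned}$$

Here $\ell\to\infty$, $\varepsilon^2\ell\to0$ and $\ell/\tau\to0$. By the Lemma with $L=\ell$, the variable $X$ is frozen on this scale, and the limiting system is

$$du=cv\,ds,\qquad dv=u\,dB',\qquad c=\pm X^{n-1}.\tag{11}$$

Let $m_K(c,e)$ be the mean logarithm of the length, at $s=K$, of the solution of (11) issued from a unit vector $e$. We claim that

$$m_K(c,e)/K\to\gamma_0|c|^{2/3}\qquad(K\to\infty),\tag{12}$$

uniformly in $e$ and in bounded $c$.

For $c=1$, the Lyapunov exponent is $\gamma_0$ [14]. The two matrices in (11) generate $sl_2$, so the associated random matrix product is irreducible. Furstenberg's theorem then gives uniformity in $e$ [15]. For $|c|\ge c_0>0$, the substitution $u=c^{1/3}\tilde u$, $\tilde s=|c|^{2/3}s$ reduces the claim to $c=1$. For $|c|\le c_0$, the substitution $u=c_0^{1/3}\tilde u$ and Itô's formula give $|m_K|\le c_0^{2/3}K+|\ln c_0|$. Since $c_0$ is arbitrary, (12) follows.

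Now divide $[0,\tau]$ into blocks of length $K\ell$. Let $\xi_j$ be the increment of $\ln|(u,v)|$ over block $j$. Let $X_j,e_j,b_j$ be the values of $X$, the tangent direction and $b$ at its start. In logarithmic polar coordinates all coefficients are bounded, so (8) gives

$$\mathbb E(\xi_j^2\,|\,\text{past})\le C_K(1+b_j^6).$$

The Lemma holds for every convergent sequence of initial states. Together with this bound, it shows that $\mathbb E(\xi_j|\text{past})-m_K(\pm X_j^{n-1},e_j)\to0$ uniformly for $|X_j|\le A$ and bounded $b_j$. Large values of $b_j$ contribute arbitrarily little in the mean, because $b_j$ is standard Gaussian.

The martingale differences $\xi_j-\mathbb E(\xi_j|\text{past})$ sum to $O(\sqrt T)$ in mean square, and the last incomplete block contributes $O(1)$. Let $\varepsilon\to0$, then $K\to\infty$, then $A\to\infty$. By (12) and tightness of $X(s\tau)$,

$$\frac{\ln|(u,v)(\tau)|}{T}-\gamma_0\int_0^1|X(s\tau)|^{2(n-1)/3}ds\to0$$

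in probability. This holds for both columns of the Jacobian matrix, which proves (10). ∎

The limit in (10) is almost surely positive. Hence $R$ is the sharp range of stability. For a ray launched on a generic shearless torus,

$$R=\frac{1}{\varepsilon\sigma_1\sqrt{|a|}},\qquad \frac{\Lambda}{(\tau/R)^{4/3}}\Rightarrow\gamma_0(2\rho)^{2/3}\int_0^1|B|^{2/3}ds .\tag{13}$$

The finite-range Lyapunov exponent thus grows as $\varepsilon^{4/3}\tau^{1/3}$ and does not self-average. For $n=1$, Eq. (10) reduces to the known law [7–9].

## V. Finite-range evolution operator

### A. General remarks

In this section $n\le2$ and $h\le C\delta$. Put $I_m=h(m-\frac12)$ and $J_m=(I_m-I_*)/\delta$, and let $\hat I,\hat J$ be the corresponding diagonal matrices.

We use the semiclassical action–angle theorem [16] in the following form. For $I_m$ in a fixed neighborhood of $I_*$, and with suitable phases of the modes,

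$$E_m=E(I_m)+h^2E^{(2)}(I_m;h)+O(h^\infty),\qquad Y_{m+l,m}=Y_l(I_m)+hY_l^{(1)}(I_m;h)+O(h^\infty).\tag{14}$$

Here $E'=\omega$. The corrections are bounded with all $I$-derivatives, uniformly in $h$, and those of $Y_l^{(1)}$ decay faster than any power of $l$. Matrix elements joining modes on opposite sides of the neighborhood are $O(h^\infty)$. We write $\omega_h=\omega_*+h^2\partial_IE^{(2)}(I_*;h)$.

Extend matrices to all integer indices by zero, and unitary ones by the identity. Let $S\phi_m=\phi_{m+1}$ and $A_l(m)=A_{m+l,m}$. For an action scale $w\le1$, define

$$(\partial A)_l=ilA_l,\qquad \nabla A=\frac wh(S^{-1}AS-A),\qquad \{A,A'\}=\frac{iw}{h}[A,A'].$$

Call $A$ *tame* if $|\nabla^jA_l(m)|\le C_{jp}(1+|l|)^{-p}$ for all $j,p$, uniformly in $\varepsilon$. Tame matrices have bounded norms, and their products are tame. So are their brackets, because

$$[A,A']_l(m)=\sum_{j+k=l}\Big([A_j(m+k)-A_j(m)]A'_k(m)-[A'_k(m+j)-A'_k(m)]A_j(m)\Big),\tag{15}$$

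and each difference supplies a factor $h/w$. By (14), $Y$ is tame after a smooth cutoff to the fixed neighborhood.

### B. Coherence of modes

The wave analogue of the torus average of $e^{ik[\theta(\tau)-\theta(0)]}$ is

$$C_k(m,\tau)=\langle G\phi_{m+k}|S^kG\phi_m\rangle .$$

Its mean is a sum of second moments of the kind used in mode transport theory [17]. Its meaning for the FREO is seen from the identity

$$\|(GS-e^{-i\alpha}SG)\phi_m\|^2=2-2\,\mathrm{Re}(e^{-i\alpha}C_1).\tag{16}$$

Let $q_l=|Y_l(I_*)|^2s_l/\sigma_1^2$. For $\hbar>0$, let $Z_t$ start at zero and jump by $l\hbar$ at rate $q_l/\hbar^2$. For $\hbar=0$, let $Z$ be a Wiener process.

**Theorem 2.** *Let $h/\delta\to\hbar\in[0,\infty)$ and $J_m\to x$. Then, uniformly for bounded $t$,*

$$e^{-ik\omega_h\tau}\,\mathbb E\,C_k(m,\tau)\to\Phi_k(t,x)=\mathbb E\exp\left(i\int_0^t\Omega_k(x+Z_s)\,ds\right),\tag{17}$$

*where $\Omega_k(J)=\pm\int_0^k(J+\hbar s)^nds$. For $k\ge1$, one has $|\Phi_k|<1$ when $t>0$, and $\Phi_k\to0$ as $t\to\infty$.*

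*Proof.* Take $w=\delta$. For a matrix $A$, possibly depending on $b(r)$, put

$$\langle\!\langle A\rangle\!\rangle=e^{-ik\omega_hr}\,\mathbb E\langle G\phi_{m+k}|A|G\phi_m\rangle .$$

By (1), its derivative with respect to $t=r/R$ is obtained by applying to $A$ the operator

$$R\,[\mathcal Q+\omega_h(\partial-ik)]+\sqrt R\,b\,\sigma_1^{-1}\{Y,\cdot\}+\mathcal T .$$

Here $\mathcal T$ multiplies $A_l(m')$ by $iR[(E_{m'+l}-E_{m'})/h-l\omega_h]$. By (3) and (14), this factor is polynomially bounded in $l$ and $J_{m'}$, and it tends to $i\Omega_l(J_{m'})$.

Take $A=S^kF(\hat J)$ with $F\in C_c^\infty$. Cutting off $Y$ produces an error $O(h^\infty)$. Form the correctors (6) with $L=R$ and $\omega=\omega_h$. In them, replace $\partial_\theta$ by $\partial-ik$, $f_1\cdot\nabla$ by $\sigma_1^{-1}\{Y,\cdot\}$, and the average by the $k$th diagonal. By (15), the correctors are tame and decay rapidly in $J_{m'}$. The calculation leading to (7) therefore holds in operator norm, with error $O(R^{-1/2})(1+|b|^3)$.

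To compute $\bar q$, we may replace $Y$ by $\sum Y_l(I_*)S^l$, at a cost $O(\delta)$. With $\hbar$ standing for $h/\delta$ before the limit,

$$\{S^{-l},\{S^l,S^kF\}\}=S^k\,\frac{F(J+l\hbar)-2F(J)+F(J-l\hbar)}{\hbar^2}.$$

Since $\mathrm{Re}(\kappa-il\omega_*)^{-1}=s_l/2$, we get $\bar q=S^k\mathcal GF+o(1)$, where $\mathcal G$ is the generator of $Z$.

The functionals $F\mapsto\langle\!\langle S^kF\rangle\!\rangle$ are complex measures of total variation at most one. They are asymptotically equicontinuous in $t$, and each vague limit $\pi_t$ obeys

$$\pi_t(F)=F(x)+\int_0^t\pi_s(\mathcal GF+i\Omega_kF)\,ds.\tag{18}$$

For $k=0$, removing a cutoff from $F=e^{iuJ}$ identifies $\pi_t$ as the law of $x+Z_t$. Thus no mass escapes to infinity. For general $k$, the Cauchy–Schwarz inequality bounds the variation on any set by the square root of its mass for $k=0$. Again no mass escapes, and $|\pi_t|$ has all moments.

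Consequently, (18) extends to functions with polynomially bounded derivatives. The function $\Phi_k(t-s,\cdot)$ is of this kind and solves the backward equation, by the Feynman–Kac formula. Testing against it gives $\pi_t(1)=\Phi_k(t,x)$, which is (17).

It remains to prove the decay. Write $\mathbb Ee^{iuZ_t}=e^{-t\psi(u)}$. The function $\psi\ge0$ is either $u^2/2$ or periodic with positive mean. For $n=1$, we have $|\Phi_k|=\exp[-\int_0^t\psi(ks)ds]$.

For $n=2$, split the path at $t/2$. The only term in the phase that couples its two independent halves is $\pm2kZ_{t/2}\int_{t/2}^t(Z_s-Z_{t/2})ds$. Apply the Cauchy–Schwarz inequality to the average over the second half. This introduces an independent copy of the first half, and the difference of the two values of $Z_{t/2}$ has the law of $Z_t$. Hence

$$|\Phi_k|^2\le\mathbb E\exp\left[-\int_0^{t/2}\psi(2ksZ_t)\,ds\right].$$

The right side is less than one. It tends to zero because $|Z_t|\to\infty$ in probability. ∎

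Thus the mean of (16), with $\alpha=\omega_h\tau$, vanishes for $\tau\ll R$. At $\tau=tR$ with fixed $t>0$, no nonrandom $\alpha$ makes it vanish.

For $n=2$ and $\hbar=0$, the Cameron–Martin formula [18] gives

$$|\Phi_1(t,0)|=\left(\frac{2}{\cosh2t+\cos2t}\right)^{1/4}.$$

This is the classical regime underlying [12]. For $\hbar>0$, the paths without jumps give $|\Phi_k|\ge2e^{-t/\hbar^2}-1$. When $\hbar$ is large, coherence therefore lasts at least to ranges of order $\hbar^2R=(k_0\varepsilon\sigma_1)^{-2}$. So the low-frequency stabilization seen in [3] is controlled by $\hbar$, which is of order one at $k_0\asymp\varepsilon^{-1/2}$.

### C. Eigenfunction statistics

For an eigenfunction $\Psi_m=\sum_lc_l\phi_{m+l}$, Ref. [3] uses the mean mode number and the number of principal components,

$$\mu=m+\sum_l l|c_l|^2,\qquad \nu=\Big(\sum_l|c_l|^4\Big)^{-1}.$$

Let $\alpha$ be uniform on the circle. Let $\xi_l=\xi_{-l}^*$, $l\ge1$, be independent standard complex Gaussian variables, independent of $\alpha$. Define

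$$\chi(\theta)=\sum_{l\ne0}\frac{Y_l(I_*)\sqrt{s_l}\,\xi_l}{e^{il\alpha}-1}\,e^{il\theta}.\tag{19}$$

**Theorem 3.** *Fix $N,\eta,C>0$. Let $\varepsilon^N\le h\le C\delta$, $|J_m|\le C$, $\tau_0\to\infty$ and $\tau_0\le\varepsilon^\eta R$. Choose $\tau$ uniformly in $[\tau_0,\tau_0+2\pi/\omega_h]$, independently of $b$, and put $g=k_0\varepsilon\sqrt{\tau_0}$. With probability tending to one, $G(\tau)$ has simple eigenvalues with normalized eigenfunctions $\Psi_m$ and $\Psi_{m+1}$ such that:*

*(a) $\Psi_{m+1}=S\Psi_m+o(1)$, and the ratio of their eigenvalues is $e^{-i\omega_h\tau}+o(1)$;*

*(b) $(\mu-m)/g\to0$ and $g^{-2}\sum_l l^2|c_l|^2\Rightarrow\overline{(\chi')^2}$;*

*(c) if $g\to g_0<\infty$, then*

$$\nu\Rightarrow\left(\sum_l\Big|\,\overline{e^{-ig_0\chi(\theta)-il\theta}}\,\Big|^4\right)^{-1}.\tag{20}$$

Eigenfunctions of the form $e^{im\theta-ig\chi}$ are familiar from the linear kicked rotor [19]. The proof first builds approximate eigenfunctions by a normal form of quantum KAM type [20]. It then excludes mixing with distant modes by varying $\tau$. The use of a parameter for this purpose is due to Hassell and Gomes [21].

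*Proof.* Write $X\prec x$ if $\mathbb E|X|^p\le C_{p\upsilon}\varepsilon^{-\upsilon}x^p$ for all $p,\upsilon>0$. The construction has $Q$ steps. A quantity is called *negligible* if it is $\prec\varepsilon^A$, where $A$ can be made arbitrarily large by increasing $Q$. Multiplication by a fixed power of $1/h$ preserves this property.

Put

$$w=(\varepsilon/\sqrt{\tau_0})^{1/(n+1)},\qquad \beta=\varepsilon\sqrt{\tau_0}/w=\tau_0w^n .$$

Each of $w$, $\beta$, $\delta/w$ and $h/w$ is bounded by a positive power of $\varepsilon$. Let $\mathcal W_j$ be the set of modes with $|I_{m'}-I_*|\le jw$.

Let $\alpha=\omega_h\tau$, and restrict $\tau$ to the set $\mathcal D$ where

$$|e^{il\alpha}-1|\ge\gamma l^{-2},\qquad1\le l\le M.\tag{21}$$

This set consists of $O(M^2)$ intervals, and its complement has probability $O(\gamma)$. We let $\gamma\to0$ at the end.

*1. Normal form.* Subtract from $H$ the linear part of (14) at $I_*$, which is $\omega_h\hat I$ plus a constant. Multiply the rest on both sides by a smooth cutoff, equal to one on $\mathcal W_3$ and supported in $\mathcal W_4$. Restoring the linear part gives

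$$H^\flat=\text{const}+\omega_h\hat I+wP,\qquad P=\zeta_1A_1+\zeta_2A_2,\qquad \zeta_1=\frac{\beta b(r)}{\sqrt{\tau_0}},\quad\zeta_2=\frac{\beta}{\tau_0},$$

with nonrandom tame matrices $A_1,A_2$.

By an *integral of order $q$* we mean a finite sum of expressions

$$\int_{[0,\tau]^q}A(r,r_1,\dots,r_q)\,\zeta(r_1)\cdots\zeta(r_q)\,dr_1\cdots dr_q .$$

Here each $\zeta$ is $\zeta_1$ or $\zeta_2$, and $A$ is nonrandom, uniformly tame and supported in $\mathcal W_4$. In Wick's formula for the moments of an entry, each pair contributes at most $(\beta^2/\tau_0)\iint e^{-\kappa|r-r'|}\le C\beta^2$. There are at most $M^2$ entries, so all tameness constants of such an integral are $\prec\beta^q$. A *term of order $q$* is a sum of products of $\zeta(r)$ with integrals of order $q-1$.

Suppose that all terms of $P$ of order below $q$ are diagonal, and let $P_q$ be the term of order $q$. Define a Hermitian matrix with zero diagonal by

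$$(K_q)_l(r)=\int_0^\tau e^{il\omega_h(r'-r)}\left[\frac1{e^{il\alpha}-1}+\mathbf 1_{r'<r}\right](P_q)_l(r')\,dr'.\tag{22}$$

By (21), this is an integral of order $q$. It satisfies $K_q(\tau)=K_q(0)$ and $\partial_rK_q+\omega_h\partial K_q=P_q-\mathrm{diag}\,P_q$.

The substitution $V_q=e^{-iwK_q/h}$ changes $P$ into

$$e^{\mathrm{ad}}P-\int_0^1e^{s\,\mathrm{ad}}(P_q-\mathrm{diag}\,P_q)\,ds,\qquad\mathrm{ad}=\{K_q,\cdot\}.$$

Each bracket raises the order by $q$, so the term of order $q$ is now diagonal. Expand up to order $Q$. Since $e^{s\,\mathrm{ad}}$ preserves operator norms, the Taylor remainders are negligible. Thus $V(r)=V_1\cdots V_Q$ makes $H^\flat$ diagonal up to a negligible matrix.

*2. Removal of the cutoff.* Let $X=\hat I-I_{m'}$. The commutator $(w/h)[X^p,K_q]$ is a sum of terms $B_jX^{p-j}$, $1\le j\le p$, with $\|B_j\|\prec w\beta h^{j-1}$. Duhamel's formula and induction on $p$ give

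$$\|X^pV\phi_{m'}\|\prec(w\beta+h)^p .$$

Hence $V$ moves the action by less than $w/10$, up to a negligible error.

The entries of $H-H^\flat$ are negligible unless both indices lie outside $\mathcal W_{5/2}$ and on the same side of it. The same is then true of $V^\dagger(H-H^\flat)V$ with $\mathcal W_2$. From now on write $V=V(0)=V(\tau)$. We obtain

$$V^\dagger GV=G_-\oplus\mathrm{diag}\,(e^{-i\lambda_{m'}})_{m'\in\mathcal W_2}\oplus G_++\text{negligible},\tag{23}$$

where $G_-$ and $G_+$ act below and above $\mathcal W_2$. Tameness of the integrated diagonal terms gives

$$\lambda_{m'+l}-\lambda_{m'}-l\alpha\prec|l|\beta.\tag{24}$$

In particular, $\psi=V\phi_m$ is an eigenfunction up to a negligible residual.

*3. A positivity estimate.* Put

$$d=h^4,\qquad e=\langle\psi|H(\tau)|\psi\rangle,\qquad \Xi=V\,\mathrm{sgn}(\hat I-I_m)V^\dagger .$$

By (23), $[\Xi,G]$ is negligible. Let $\Psi$ be any normalized eigenfunction whose eigenphase lies within $3d$ of $\lambda_m$. We claim that, for some $c>0$,

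$$\mathrm{Re}\langle\Psi|\Xi\,(H(\tau)-e)|\Psi\rangle\ge ch\left(1-|\langle\psi|\Psi\rangle|^2\right)-\text{negligible}.\tag{25}$$

By (23), the components of $V^\dagger\Psi$ in $\mathcal W_2$ are negligible unless $\lambda_{m'}$ is within $4d$ of $\lambda_m$ modulo $2\pi$. By (21) and (24), such indices are more than $\beta^{-1/4}$ apart, outside an event of probability $O(\varepsilon^\infty)$.

Let $W=V^\dagger H(\tau)V-H_0$. The bracket $\{K_q,H_0\}$ is tame with constants $\prec w\beta$, and $\varepsilon\le w\beta$. Taylor expansion therefore gives $\|W\|\prec w\beta$. It also shows that the columns of $W$ in $\mathcal W_2$ obey the tameness bounds with constants $\prec w\beta$, up to a negligible error.

Consequently, $W$ couples each surviving index in $\mathcal W_1$ only negligibly to every other surviving index. An index $m'\ne m$ in $\mathcal W_1$ enters (25) with the coefficient

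$$\mathrm{sgn}(m'-m)(E_{m'}-E_m+W_{m'm'}-W_{mm})\ge ch,$$

because $W_{m'm'}-W_{mm}\prec\beta h|m'-m|$. On the indices outside $\mathcal W_1$, the quadratic form is bounded below by $c'w-2\|W\|\ge ch$, where $c'>0$. These inequalities fail only with probability $O(\varepsilon^\infty)$. This proves (25).

*4. Isolation of the eigenvalue.* Let a dot denote $d/d\tau$. On each interval of $\mathcal D$, define $\lambda$ by $\dot\lambda=e/h$, with $\lambda=\lambda_m$ at the left end.

Differentiating the integrals (22) either differentiates a denominator or replaces one integration by a boundary value. Hence $\|\dot V\|\prec1/h$. The derivative of $e^{i\lambda}\langle\psi|G|\psi\rangle$ is then negligible, by (23) and $\mathrm{Re}\langle\dot\psi|\psi\rangle=0$. So $e^{i\lambda}-e^{i\lambda_m}$ stays negligible.

Write $e^{i\lambda}G=e^{-i\Theta}$. Choose a smooth bump $p_d\ge0$ on the circle, with mean one, supported in $[-2d,2d]$, and at least $1/d$ on $[-d,d]$. Let $f'=p_d-1$, with $|f|\le2\pi$, and put

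$$\mathcal N(\tau)=\mathrm{Tr}\,[\Xi f(\Theta)],\qquad|\mathcal N|\le2\pi M .$$

Expand $f$ in a Fourier series with coefficients $f_j$, and use $ih\dot G=H(\tau)G$. Cyclicity of the trace gives

$$\dot{\mathcal N}=h^{-1}\mathrm{Re}\,\mathrm{Tr}\,[\Xi\,(H(\tau)-e)f'(\Theta)]+\text{negligible}.\tag{26}$$

Indeed, $\mathrm{Tr}(\dot\Xi f)=\mathrm{Tr}(\dot VV^\dagger[\Xi,f])$, so (26) would be exact if $\Xi$ commuted with $G$. The error is at most

$$CM\,\|[\Xi,G]\|\left(\|H\|/h+\|\dot V\|\right)\sum_jj^2|f_j| ,$$

and the sum is bounded by a fixed power of $1/d$.

Call $\tau$ *bad* if $\Theta$ has at least two eigenvalues in $[-d,d]$, counted with multiplicity. Over the corresponding eigenfunctions, $\sum(1-|\langle\psi|\Psi\rangle|^2)\ge1$. Equations (25) and (26) give

$$\dot{\mathcal N}\ge\frac cd\,\mathbf 1_{\rm bad}-\frac{CM}{h}\left(1+|b(\tau)|\right)-\text{negligible}.$$

Integrate over the $O(M^2)$ intervals of $\mathcal D$ and take the mean. The probability of a bad $\tau$ is at most $Cd(M^3+M/h)=O(h)$.

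Otherwise, outside an event of vanishing probability, the arc contains exactly one eigenvalue. By (23) and the spectral theorem, its eigenfunction $\Psi_m$ differs negligibly from $V\phi_m$ after a choice of phase. The same argument applies to $m+1$.

*5. Limit laws.* We have $\|S^{-1}VS-V\|\le\sum_q\|\nabla K_q\|\prec\beta$. Together with (24), this proves (a).

By (22), the entries of $wK_1(0)/h$ near $m$ are

$$g\,\frac{Y_{m'+l,m'}}{e^{il\alpha}-1}\;\tau_0^{-1/2}\int_0^\tau e^{il\omega_hr}b(r)\,dr .$$

Given $\tau$, the normalized integrals are Gaussian. Their covariances converge to those of $\sqrt{s_l}\,\xi_l$, uniformly in $\tau$. Large $l$ are controlled by (14) and (21).

Next, $w\beta/h=g$, and therefore

$$\left\|h^{-1}(V^\dagger\hat IV-\hat I)+(w/h)\,\partial K_1\right\|\prec g\beta .$$

The matrix $\partial K_1$ has zero diagonal. Applying this estimate to $\phi_m$ gives both assertions of (b).

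Finally, let $g\to g_0$. The factors $V_q$ with $q\ge2$ tend to the identity. The matrix $wK_1/h$, centered at $m$, is bounded in probability. It converges entrywise in law to the matrix of multiplication by $g_0\chi$. Expanding the exponential shows that $(c_l)$ converges in law, in $\ell^2$, to the Fourier coefficients of $e^{-ig_0\chi}$. This proves (c). ∎

The vectors $V\phi_m$ are orthonormal, so different labels give different eigenfunctions. Thus all but a vanishing fraction of the modes with $|J_m|\le C$ label an eigenfunction of this form.

By (b) and Chebyshev's inequality, $\nu=O(1+g)$ in probability, and hence $\nu/M\to0$. The criterion $\nu\le0.1M$ of moderate localization used in [3] therefore holds throughout the stated frequency range. The criterion $\nu\le2$ of strong localization holds when $g\to0$. The denominators in (19) vanish at the mode–medium resonances of [3], and on approaching a resonance the limiting width grows as the inverse detuning.

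## VI. Underwater sound channel in the Sea of Japan

For the profile of [3], put $E=E_{\min}\cosh^2u$, where $E_{\min}\approx1.156\times10^{-5}$. The formula for the ray cycle length given there becomes

$$D\approx\left(24.95\,\frac{u}{\cosh u}+0.823\sinh u\right)\text{km}.$$

Its smooth minimum lies at $u\approx2.63$. At that point $D\approx15.1$ km, $E_*\approx5.6\times10^{-4}$ and $D''(E_*)\approx6.2\times10^6$ km. Hence $n=2$ and $|a|=\omega_*^3D''/(2D)$. The corner of the profile at the channel axis is regarded as slightly rounded.

Let $\mathcal V$ be the variance of $\varepsilon Y$ over the torus. Since $l^2s_l\le2\kappa/\omega_*^2$, Eq. (4) gives

$$R\ge D\,(2\pi\kappa D''\mathcal V)^{-1/2}.$$

The torus occupies depths from about 133 m to 297 m. There the analytical perturbation profile of [3] lies between $0$ and $2.4\times10^{-5}$, so $\mathcal V\le1.5\times10^{-10}$. With $1/\kappa=10$ km, we find $R>600$ km. The 350 km track studied in [3] is shorter than this, in agreement with the stability reported there.

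This comparison is only an illustration, because the theorems give no error bounds at finite $\varepsilon$. Moreover, at 100–500 Hz this torus corresponds to the lowest few modes, where (14) is a rough approximation.

## VII. Conclusion

A torus whose frequency varies to order $n$ keeps rays stable up to the range $R\asymp\varepsilon^{-2n/(n+2)}$, and no farther. For a generic shearless torus this range is of order $\varepsilon^{-1}$. Beyond it, rays diverge according to the random $\tau^{4/3}$ law (13). The same range governs mode coherence whenever $k_0\delta$ is bounded away from zero. Before it is reached, the FREO eigenfunctions near the torus form a ladder, and Theorem 3 gives their distribution in the $\mu$–$\nu$ plane for bounded $g$.

The eigenfunction result stops a factor $\varepsilon^\eta$ short of $R$ and holds for most, rather than all, segment lengths. Eigenfunctions inside resonances and at $\tau\gg R$ are not described here. Neither is the level spacing statistics.
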